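\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\idl}{\mathsf{IDL}}
\newcommand{\lev}{\mathsf{LEV}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Impartial avoidance games for generating ideals]{Impartial avoidance games for generating ideals in dimensions three and four}
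\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the impartial game on a commutative Noetherian ring that was popularized by Sawin and developed by Brandenburg. Two players take turns enlarging an ideal by one generator, and whoever is forced to generate the unit ideal loses. The first player is known to win on a polynomial ring in one or two variables over a field. We prove that the second player wins in three variables and the first player wins in four, over every field. More generally, we determine the outcome for every normal domain of dimension at most four that is finitely generated over a field or over the integers. In dimension three the second player always wins. Our main tool is a reduction of the game on a curve in a regular surface to a finite game on the multiplicities of its components. The winning replies are then found with the theorems of Ramsey and Higman.
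\end{abstract}

\maketitle

\section{Introduction}

In the avoidance game of Anderson and Harary \cite{AH}, two players build up a subset of a finite group one element at a time, and each tries to force the other to complete a generating set. Ernst and Sieben \cite{ES} computed nim-numbers for this game and for its achievement version by replacing the game digraph with a much smaller one. The possible nim-numbers of both games are now known \cite{ES,BESavoid,BESspectrum}. The last two questions of \cite{ES} ask about other algebraic structures and about infinite ones.

An infinite structure can supply the players with endlessly many moves that generate nothing new. Brandenburg \cite{Brandenburg} studies games in which such moves are not allowed. For a commutative ring $R$, each selected element must lie outside the ideal generated by the earlier selections, and the player who generates the unit ideal loses. We denote this game by $\idl(R)$. It always ends if $R$ is Noetherian. The game was popularized by a question of Sawin \cite{Sawin}. It is also called Ideal Chomp \cite{Karl}, since restricting the moves to monomials gives Gale's game of Chomp \cite{Gale}.

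The basic test case is the polynomial ring over a field $K$. The first player wins on $K[x]$ by selecting $x$. Brandenburg \cite[Theorem 1.6]{Brandenburg} proved that the second player wins on $D[x]/(x^2)$ if $D$ is a principal ideal domain that is not a field. So the first player wins on $K[x,y]$ and on $\Z[x]$. For algebraically closed $K$, he also found winning moves in $K[x,y]$ that lead to an elliptic curve and to a cuspidal cubic, and he asked for a geometric description of the affine varieties on which the second player wins. Karl \cite{Karl} classified the outcomes for algebras of small rank over an algebraically closed field. His open problems include the rings of Krull dimension at least three \cite[Section 4.2.3]{Karl}. He shows indirectly that second-player wins occur in infinitely many dimensions and asks whether they occur in all.

Our main result is that
\[
\idl(R)=*0
\]
for every three-dimensional normal domain $R$ that is finitely generated over a field or over $\Z$ (see Theorem~\ref{thm:three}). In particular, the second player wins on $K[x,y,z]$ for every field $K$, and on $\Z[x,y]$. We also show that the first player wins on every finitely generated domain of dimension two or four. Together these results answer Brandenburg's question for normal varieties of dimension at most four (see Corollary~\ref{cor:classification}). We do not settle the polynomial rings in five or more variables.

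The difficulty in dimension three is that every opening move $f$ needs an answer, including high powers. A general curve on the surface $f=0$ is of no use when $f$ is a high power, because the opponent can lower its multiplicity. We answer with a curve that has many components, glued in such a way that the opponent cannot usefully lower two multiplicities to different values in one move. The right number of components is found by a finiteness argument.

Here is a plan of the paper. Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:steal} gives three criteria for a first-player win. In Section~\ref{sec:curves}, we use them to reduce the game on a curve in a regular surface to a finite game (see Proposition~\ref{prop:reduction}). Section~\ref{sec:level} analyzes the heap games that will arise from this reduction. Section~\ref{sec:primes} constructs the components of our curves, and Section~\ref{sec:surfaces} glues them together. The main results follow in Section~\ref{sec:main}, and Section~\ref{sec:questions} lists some problems that remain.

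\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Siegel} for impartial games. Our games may have infinitely many positions, but they have no infinite lines of play. A player with no available move loses. A position is a \emph{P-position} if none of its options is a P-position, and it is an \emph{N-position} otherwise. The player about to move wins exactly from the N-positions. A game equals the nimber $*0$ if and only if it starts at a P-position.

All rings are commutative and Noetherian. The positions of $\idl(R)$, for a nonzero ring $R$, are the proper ideals of $R$, and the starting position is the zero ideal. The options of $I$ are the proper ideals $I+(h)$ with $h\notin I$. In other words, a proper ideal $J$ is an option of $I$ if and only if $I\subsetneq J$ and the module $J/I$ is cyclic. The terminal positions are the maximal ideals. As in \cite{ES}, we have forbidden the losing move in order to use normal play.

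We call the ring $R$ a P-position or an N-position according to the outcome of its zero ideal. An ideal $I$ has the same outcome as the ring $R/I$, and we pass freely between the two. Fields are P-positions.

A ring is \emph{of finite type} if it is a finitely generated algebra over a field or over $\Z$. We use standard commutative algebra \cite{Matsumura,EGA}. In particular, if $R$ is a domain of finite type, then $R[1/s]$ is regular for some $s\ne0$, and $\hgt\fp+\dim R/\fp=\dim R$ for every prime $\fp$. We say that a ring $R$ has a \emph{reduced component of dimension $d$} if it has a minimal prime $\fp$ such that $R_\fp$ is a field and $\dim R/\fp=d$. A domain is \emph{regular in codimension one} if its localizations at the primes of height one are discrete valuation rings. Normal domains have this property.

An invertible module is cyclic if and only if it is free. By Nakayama's Lemma, this can be tested modulo the nilradical.

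\begin{lem}\label{lem:cyclic}
Let $M$ be an invertible $A$-module, and let $\fc$ and $J$ be ideals of $A$ such that $A/J$ has finite length. If $M/\fc M$ is cyclic, then so is $M/\fc JM$. In particular, $M/JM$ is cyclic.
\end{lem}

\begin{proof}
The ring $A/\sqrt{\fc J}$ is the product of $A/\sqrt{\fc}$ and finitely many fields, and $M$ becomes cyclic over each factor. The last statement is the case $\fc=A$.
\end{proof}

\section{Strategy stealing}\label{sec:steal}

In this section we find three classes of N-positions. The first comes from \cite[Proposition 1.5]{Brandenburg}.

\begin{lem}\label{lem:product}
A product of two nonzero rings is an N-position.
\end{lem}

\begin{proof}
The quotient of $R_1\times R_2$ by $(a,1)$ is $R_1/(a)$. So $R_1$ and all of its options are options of $R_1\times R_2$. One of these is a P-position.
\end{proof}

The next proof is Gale's argument for Chomp \cite{Gale}, with the socle in place of the corner square.

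\begin{lem}\label{lem:gorenstein}
An Artinian Gorenstein ring that is a P-position is a field.
\end{lem}

\begin{proof}
Such a ring $R$ is local by Lemma~\ref{lem:product}. Its socle is a nonzero principal ideal $(b)$ that is contained in every nonzero ideal. If $R$ is not a field, then $(b)$ is an option of the zero ideal, and so is every option $(b,h)=(h)$ of $(b)$. One of these is a P-position, which is a contradiction.
\end{proof}

A ring with a nonzero principal maximal ideal is won in a single move. Adding an embedded point can destroy this move. The next result shows that it cannot change the winner.

\begin{prop}\label{prop:tail}
Let $T$ be an ideal of finite length in a ring $W$. If $W/T$ has a principal maximal ideal of height one, then $W$ is an N-position.
\end{prop}

\begin{proof}
Suppose that $W$ is a P-position. The powers of $T$ stabilize at a proper idempotent ideal. This ideal is generated by an idempotent element, and so it is zero by Lemma~\ref{lem:product}. Hence $T$ is nilpotent.

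Let $\ell$ be the length of $T$, and let $\fm=T+(y)$ be the preimage of the given maximal ideal. The ideals $T+(y^j)$ are strictly decreasing since $\fm/T$ has height one. If $j\ge1$ and $\tau\in T$, then $\fm$ is the only prime containing $y^j+\tau$. Since $y^\ell T_\fm=0$, localizing at $\fm$ shows that
\begin{equation}\label{eq:absorb}
y^{j+\ell}\in(y^j+\tau).
\end{equation}

For an ideal $U\subseteq T$ and an integer $n\ge1$, call $(U,n)$ \emph{admissible} if some P-position $I$ satisfies $I+(y^n)=U+(y^n)$. By assumption, $(0,n)$ is admissible for all $n$. We claim that if $(U,n)$ is admissible and $n\ge2$, then there is an admissible pair $(U',j)$ with $U\subsetneq U'$ and $j\ge n-\ell$.

Let $I$ be a P-position with $I+(y^n)=U+(y^n)$. Then $y^{n-1}\notin I$, and so
\[
I_1:=I+(y^{n-1})=U+(y^{n-1})
\]
is an option of $I$. Hence $I_1$ has an option $I_2=I_1+(h)$ that is a P-position. Note that $I_2$ strictly contains $I$ but cannot be an option of $I$. The ring $W/I_1$ is local, and its maximal ideal is generated by $y$ modulo $T$. So after multiplying $h$ by a unit of $W/I_1$ and changing its lift, we may assume that
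\[
h=y^j+\tau\quad\text{with }1\le j\le n-1\text{ and }\tau\in T.
\]
Here the case $h\in T+I_1$ is covered by $j=n-1$.

If $j+\ell\le n-1$, then $I_2=I+(h)$ by \eqref{eq:absorb}. If $\tau\in U$, then $I_2=U+(y^j)=I+(y^j)$. Either equation would make $I_2$ an option of $I$. So $j\ge n-\ell$, and $U':=U+(\tau)$ strictly contains $U$. The claim follows since $I_2+(y^j)=U'+(y^j)$.

Starting from $(0,\ell^2+2)$, we can apply the claim $\ell+1$ times. This produces $\ell+1$ consecutive strict inclusions of ideals inside $T$, which is impossible.
\end{proof}

\section{Curves on regular surfaces}\label{sec:curves}

We call a ring $A$ a \emph{regular surface} if it is a regular domain in which every maximal ideal has height two. The invertible ideals of $A$ are the products of primes of height one. Every nonzero ideal can be written as $\fe J$, where $\fe$ is invertible and $A/J$ has finite length. Either factor may be the unit ideal. The quotients of $A$ by its proper invertible ideals are the curves on the surface.

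An invertible ideal may have infinitely many options, but it is contained in only finitely many invertible ideals. So the following result reduces the outcome of a curve to that of a finite game.

\begin{prop}\label{prop:reduction}
Let $\fd$ be a proper invertible ideal of a regular surface $A$. If an option $I$ of $\fd$ is a P-position, then $I$ is maximal or invertible.
\end{prop}

\begin{proof}
By Noetherian induction, we may assume the statement for the proper invertible ideals that strictly contain $\fd$. Write $I=\fe J$ as above. If $J=A$, then $I$ is invertible. If $\fe=A$, then $A/I$ is Artinian. In this case $A/I$ is locally a complete intersection, since $I=\fd+(h)$ is locally generated by two elements. So $A/I$ is Gorenstein, and $I$ is maximal by Lemma~\ref{lem:gorenstein}.

Now suppose that $\fe$ and $J$ are both proper. The module $\fe/I=\fe/J\fe$ is nonzero, has finite length, and is cyclic by Lemma~\ref{lem:cyclic}. So $\fe$ is an option of the P-position $I$, and hence $\fe$ has an option $I'$ that is a P-position. By induction, $I'$ is maximal or invertible.

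If $I'$ is maximal, then $I'/\fe$ is a principal maximal ideal of height one in $A/\fe$. Proposition~\ref{prop:tail} with $W=A/I$ and $T=\fe/I$ shows that $I$ is an N-position, a contradiction.

If $I'$ is invertible, then $\fe=\fc I'$ for some ideal $\fc$, and $I'/\fc I'$ is cyclic. Then $I'/I=I'/\fc JI'$ is cyclic by Lemma~\ref{lem:cyclic}. So the P-position $I'$ is an option of the P-position $I$, again a contradiction.
\end{proof}

\begin{cor}\label{cor:double}
If $(a)$ is a nonzero prime ideal of a regular surface, then exactly one of $(a)$ and $(a^2)$ is a P-position.
\end{cor}

\begin{proof}
The only invertible option of $(a^2)$ is $(a)$. No maximal ideal $\fm$ containing $a$ is an option of $(a^2)$, since $a^2\in\fm^2$ and $\fm/\fm^2$ has dimension two.
\end{proof}

\begin{example}
The ideal $(x)$ is an N-position in both $K[x,y]$ and $\Z[x]$. So $(x^2)$ is a P-position in both rings, in agreement with \cite[Theorem 1.6]{Brandenburg}.
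\end{example}

\section{Leveling games}\label{sec:level}

In this section we study the heap games that will record the multiplicities of our curves. Fix $m\ge1$. A \emph{heap vector} is a nonzero sequence $\bn=(n_1,n_2,\ldots)$ with finite support and entries in $\{0,\ldots,m\}$. For a finite nonempty set $S$ of indices, we write $m_S$ for the heap vector with entries $m$ on $S$ and $0$ elsewhere.

\begin{defn}
A heap vector $\bn'$ is a \emph{leveling} of $\bn$ if there are an integer $v\ge0$ and a nonempty set $U$ of indices such that
\[
n'_i=v<n_i\ \text{ for }i\in U,\qquad n'_i=n_i\ \text{ for }i\notin U.
\]
Let $E$ be any set of heap vectors. The positions of the \emph{leveling game} $\lev(m,E)$ are the heap vectors together with one extra terminal position. The options of $\bn$ are its levelings and, if $\bn\in E$, the extra position.
\end{defn}

So a move cuts some heaps down to a common size without emptying all the heaps, and a player who faces an element of $E$ can win at once.

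\begin{example}\label{ex:level}
Let $m=3$, and let $E$ consist of the vectors with a single heap, of size $1$. We ignore empty heaps and the order of the heaps. The position $(1)$ is an N-position, and so $(2)$ and $(1,1)$ are P-positions. Any other position with a heap of size $2$, or with two heaps of size $1$, has one of these as an option. So do $(3)$, $(1,3)$, and $(3,3)$. Hence $(1,3,3)$ is a P-position. It is an option of both $(3,3,3)$ and $(1,3,3,3)$, and so $(3,3,3,3)$ is a P-position.
\end{example}

In our application, $E$ depends on the arithmetic of the ground field, and we know very little about it. The next result needs almost no information about $E$. The observation that P-positions form an antichain, and hence a finite set, is familiar from the openings of Sylver Coinage \cite[Chapter 18]{WW}. We use Higman's Lemma \cite{Higman}, which says that a set of words over a finite alphabet is finite if none of its members is a subsequence of another.

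\begin{prop}\label{prop:level}
If $E$ contains no vector of the form $m_S$, then some $m_S$ is a P-position of $\lev(m,E)$.
\end{prop}

\begin{proof}
For a word $w$ of length $k\ge1$ over $\{1,\ldots,m\}$ and a set $S=\{i_1<\cdots<i_k\}$, let $w[S]$ be the heap vector with support $S$ whose entry at $i_j$ is the $j$th letter of $w$. Color $S$ by the set of those $w$ for which $w[S]$ is a P-position. There are finitely many colors for each $k$. By Ramsey's Theorem \cite{Ramsey}, there are infinite sets $H_1\supseteq H_2\supseteq\cdots$ of indices such that all $k$-element subsets of $H_k$ have the same color. Call a word of length $k$ a \emph{P-word} if it belongs to this color.

Suppose that a P-word $w'$ of length $k'$ is a proper subsequence of a P-word $w$ of length $k$. Choose a $k$-element set $S\subseteq H_k$. Leveling some heaps to $0$ turns $w[S]$ into $w'[S']$ for some $S'\subseteq S\subseteq H_{k'}$. This is a move between P-positions, which is impossible. So there are only finitely many P-words by Higman's Lemma.

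Now let $k\ge1$ exceed the length of every P-word, and choose a $k$-element set $S\subseteq H_k$. No heap vector with support $S$ is a P-position. In particular, $m_S$ is an N-position. Since $m_S\notin E$, some leveling of $m_S$ is a P-position. Its support is not $S$, and so it uses $v=0$. Hence it equals $m_{S'}$ for some $S'$.
\end{proof}

\section{Prime elements}\label{sec:primes}

In this section we construct irreducible hypersurfaces that miss a given closed set. Throughout, $B$ is a domain of finite type of dimension $d+1\ge2$, and $s$ is a nonzero element of $B$. If $B$ is finitely generated over a field $K$, we choose $t\in B$ transcendental over $K$ and let $\Lambda:=K[t]$. Otherwise $B$ has characteristic zero, and we let $\Lambda:=\Z$. Let $F\subseteq L$ be the fraction fields of $\Lambda\subseteq B$. Then $L$ has transcendence degree $d$ over $F$.

We use Hilbert's Irreducibility Theorem in the following form \cite[Section 13.4]{FJ}. If $H\in F[X,Y]$ is irreducible, and is separable of positive degree in $Y$, then $H(\lambda,Y)$ is irreducible over $F$ for infinitely many $\lambda\in\Lambda$. By rescaling $X$, we may require $\lambda$ to lie in any given nonzero ideal of $\Lambda$.

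\begin{prop}\label{prop:primes}
There are a transcendence basis $u=(u_1,\ldots,u_d)$ of $L/F$ in $B$ and a nonzero polynomial $\sigma\in u_1\Lambda[u]$ with the following properties, where $q_\lambda:=1+(u_1+\lambda)\sigma$.
\begin{enumerate}
\item We have $\sigma\in sB$, and $B[1/\sigma]$ is regular and is free of finite rank over $\Lambda[u][1/\sigma]$.
\item For each nonzero $\pi\in\Lambda$, there are infinitely many $\lambda\in\pi\Lambda$ such that $B/(q_\lambda)$ is a domain that contains $\Lambda$ and, if $d\ge3$, is regular in codimension one.
\end{enumerate}
\end{prop}

\begin{proof}
In characteristic zero, choose any transcendence basis $u$ in $B$, and extend the partial derivatives $\partial_j$ of $F(u)$ to $L$. In characteristic $p$, choose a nonzero $F$-derivation $\partial$ of $L$. One exists since $L/F$ is finitely generated and not algebraic. There is a transcendental $u_1\in B$ with $\partial u_1\ne0$. Indeed, if $\partial b\ne0$ and $b'$ is transcendental, then one of $b$, $b'$, and $b+b'$ works. Rescale $\partial$ so that $\partial u_1=1$, and extend $u_1$ to a transcendence basis in $B$.

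Every nonzero element of $B$ divides a nonzero element of $\Lambda[u]$. By this and generic freeness, there is a nonzero $\sigma\in u_1\cdots u_d\Lambda[u]$ such that (1) holds and the chosen derivations map $B[1/\sigma]$ to itself. These properties persist when $\sigma$ is replaced by a nonzero multiple in $\Lambda[u]$. In characteristic $p$, we replace $\sigma$ by $\sigma^p$, so that $\partial q_\lambda=\sigma$.

In characteristic zero with $d\ge3$, we make two other replacements. We have $\partial_3\sigma\ne0$ and
\[
\partial_2(u_2^k\sigma)=u_2^{k-1}(k\sigma+u_2\partial_2\sigma),\qquad
\partial_3(u_2^k\sigma)=u_2^k\,\partial_3\sigma.
\]
An irreducible factor of $\partial_3\sigma$ in $F[u]$ that does not divide $\sigma$ divides $k\sigma+u_2\partial_2\sigma$ for at most one $k$. So after replacing $\sigma$ by a suitable $u_2^k\sigma$, the elements $\partial_2\sigma$ and $\partial_3\sigma$ have no common factor in $F[u][1/\sigma]$. Next, we multiply $\sigma$ by a nonzero element of $\Lambda$ to remove the finitely many minimal primes over $(\partial_2\sigma,\partial_3\sigma)$ in $\Lambda[u][1/\sigma]$ that meet $\Lambda\setminus\{0\}$. The remaining minimal primes have height at least two. Thus a prime of $\Lambda[u][1/\sigma]$ has height at least three if it contains $\partial_2\sigma$, $\partial_3\sigma$, and a nonzero element of $\Lambda$. The same holds in the finite free extension $B[1/\sigma]$.

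We now prove (2). Note that $\sigma$ and $u_1+\lambda$ are units modulo $q_\lambda$. Let $X:=\Spec(B[1/\sigma]\otimes_\Lambda F)$, and let $\varphi:=u_1+1/\sigma$. The function $\varphi$ is transcendental over $F$, and its fiber over $-\lambda$ is
\[
X_\lambda:=\Spec\bigl(B/(q_\lambda)\otimes_\Lambda F\bigr).
\]
In characteristic $p$, the ring $B/(q_\lambda)$ is regular since $\partial q_\lambda$ is a unit of $B[1/\sigma]$, and so $X_\lambda$ is regular. In characteristic zero, $X_\lambda$ is regular for all but finitely many $\lambda$ by generic smoothness.

Let $L_0$ be the separable algebraic closure of $F(\varphi)$ in $L$, and let $Z$ be the normalization of $\Spec F[\varphi]$ in $L_0$. Since $X$ is normal, $\varphi$ factors through the curve $Z$. The generic fiber of $X\to Z$ is geometrically irreducible, and hence all but finitely many fibers are nonempty and irreducible \cite[4.5.9, 9.7.7]{EGA}. Hilbert's theorem, applied to a primitive element of $L_0/F(\varphi)$, gives infinitely many $\lambda\in\pi\Lambda$ such that $Z$ has exactly one point over $-\lambda$. After discarding finitely many of these, $X_\lambda$ is irreducible and regular, and hence integral.

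The polynomial $q_\lambda$ has constant term $1$, and so $\Lambda[u]/(q_\lambda)$ is torsion-free over $\Lambda$ by Gauss's Lemma. By (1), the same is true of $B/(q_\lambda)$. So $B/(q_\lambda)$ embeds in the coordinate ring of $X_\lambda$, and it is a domain containing $\Lambda$.

It remains to check regularity in codimension one in characteristic zero when $d\ge3$. Suppose it fails at a prime $\fq$, which we view as a prime of height two in $B[1/\sigma]$. Since $X_\lambda$ is regular, $\fq$ contains a nonzero element of $\Lambda$. Also $q_\lambda$ lies in the square of the maximal ideal of the local ring at $\fq$, and so $\fq$ contains $\partial_jq_\lambda=(u_1+\lambda)\partial_j\sigma$ for $j\in\{2,3\}$. Hence $\fq$ contains $\partial_2\sigma$ and $\partial_3\sigma$, which forces $\hgt\fq\ge3$. This is a contradiction.
\end{proof}

In dimension two, we also need control over the units of the curves $B/(q_\lambda)$. We get it by taking norms.

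\begin{lem}\label{lem:units}
Let $0\ne e\in\Lambda$ and $M\ge1$. There is a nonzero nonunit $\pi\in\Lambda$, coprime to $e$, such that the cokernel of $\Lambda[1/e]^\times\to(\Lambda/\pi)^\times$ has an element of order greater than $M$, possibly infinite.
\end{lem}

\begin{proof}
The group $\Lambda[1/e]^\times$ is isomorphic to $\Lambda^\times\times\Z^\rho$ for some $\rho$.

First, assume that $\Lambda=K[t]$ and $K$ is not algebraic over a finite field. Then $K^\times$ has infinite rank. Let $\pi$ be a product of two distinct primes not dividing $e$. Then $(\Lambda/\pi)^\times$ contains $K^\times\times K^\times$, with $\Lambda^\times$ embedded diagonally. So the cokernel has infinite rank.

In the remaining cases, every finitely generated subgroup of $\Lambda^\times$ is cyclic. So every finitely generated subgroup of the image of $\Lambda[1/e]^\times$ is generated by $\rho+1$ elements. Choose a prime number $\ell>M$ different from the characteristic. There are infinitely many primes of $\Lambda$ whose residue fields have an element of multiplicative order $\ell$. To get a new one, take a prime factor of $1+x+\cdots+x^{\ell-1}$, where $x$ is a positive integer or a nonconstant polynomial divisible by $\ell$ and by the primes already found. Let $\pi$ be a product of $\rho+2$ such primes not dividing $e$. Then $(\Lambda/\pi)^\times$ contains $(\Z/\ell)^{\rho+2}$. Some element of this subgroup is outside the image, and it has order $\ell$ in the cokernel.
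\end{proof}

\begin{prop}\label{prop:family}
Assume $\dim B=2$, and let $m\ge1$. There are elements $a_1,a_2,\ldots$ of $1+sB$ generating distinct nonzero prime ideals, a proper ideal $\fz$ containing every $a_i$, and a unit $\gamma$ of $B/\fz$ with the following property. None of $\gamma,\gamma^2,\ldots,\gamma^m$ lies in the subgroup of $(B/\fz)^\times$ generated by the images of the groups $(B/(a_i))^\times$.
\end{prop}

\begin{proof}
Take $\sigma\in\Lambda[u_1]$ from Proposition~\ref{prop:primes}, and let $e$ be its leading coefficient. Every $q_\lambda$ has degree $1+\deg\sigma$ and leading coefficient $e$. So $(B/(q_\lambda))[1/e]$ is free over $\Lambda[1/e]$, of a rank $r\ge1$ that does not depend on $\lambda$. By Lemma~\ref{lem:units}, we can choose $\pi$ and a unit $\gamma$ of $\Lambda/\pi$ whose order modulo the image of $\Lambda[1/e]^\times$ exceeds $rm$.

Let $a_i:=q_{\lambda_i}$, where the $\lambda_i\in\pi\Lambda$ are distinct and satisfy Proposition~\ref{prop:primes}(2). The primes $(a_i)$ are distinct because $a_j-a_i=(\lambda_j-\lambda_i)\sigma$ is nonzero in $B/(a_i)$ for $j\ne i$. The ideal $\fz:=(\pi,a_i)$ does not depend on $i$, and $B/\fz$ is free of rank $r$ over $\Lambda/\pi$.

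Norms commute with base change. So the norm $(B/\fz)^\times\to(\Lambda/\pi)^\times$ sends the image of each $(B/(a_i))^\times$ into the image of $\Lambda[1/e]^\times$. It sends $\gamma^k$ to $\gamma^{rk}$, which is outside that image for $1\le k\le m$.
\end{proof}

\section{Surfaces}\label{sec:surfaces}

In this section we show that the first player wins on the two-dimensional rings that can follow an opening move in a normal threefold. We begin with the case of a reduced component. Such a component can be cut without meeting any of the others.

\begin{lem}\label{lem:localize}
Let $\fp$ be a minimal prime of $R$ such that $R_\fp$ is a field, and let $B:=R/\fp$. There is a nonzero $s\in B$ such that $B/(a)$ is an option of $R$ for every nonzero nonunit $a\in1+sB$.
\end{lem}

\begin{proof}
Choose $s\in R\setminus\fp$ with $s\fp=0$, and lift $a$ to an element of $1+sR$. Then $s$ is a unit in $R/(a)$, and so $R/(a)=B/(a)$.
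\end{proof}

\begin{prop}\label{prop:two}
A ring of finite type with a reduced component of dimension two is an N-position.
\end{prop}

\begin{proof}
Take $B$ and $s$ from Lemma~\ref{lem:localize}, and take a prime element $a=q_\lambda$ from Proposition~\ref{prop:primes}. The ring $B[1/\sigma]$ is a regular surface, and $\sigma$ is a unit modulo $a$. So $B/(a)$ or $B/(a^2)$ is a P-position by Corollary~\ref{cor:double}. Both $a$ and $a^2$ lie in $1+sB$.
\end{proof}

For the rest of this section, $R$ is a three-dimensional domain of finite type, $f$ is a nonzero nonunit of $R$, and $\fp$ is a minimal prime over $(f)$ such that $R_\fp$ is a discrete valuation ring. Let $m$ be the valuation of $f$, let $z\in R$ be a uniformizer, and let $B:=R/\fp$. Then $\dim B=2$. Choose $s\in R\setminus\fp$ such that $B[1/s]$ is regular and
\begin{equation}\label{eq:local}
\fp R[1/s]=zR[1/s],\qquad fR[1/s]=z^mR[1/s].
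\end{equation}
Fix $a_i$, $\fz$, and $\gamma$ as in Proposition~\ref{prop:family}, and lift each $a_i$ to an element of $1+sR$. For a finite set $S$ of indices, write $a_S:=\prod_{i\in S}a_i$.

Let $C_i$ be the integral curve $\Spec B/(a_i)$. By a \emph{point} of $C_i$ we mean a closed point, viewed as a maximal ideal $\fm$ of $R$. No point contains $s$. So $R_\fm/(z)$ is regular of dimension two, and hence $R_\fm$ is regular of dimension three with $z\notin\fm^2$. Each $C_i$ has finitely many nonregular points, and two of the curves have finitely many points in common. All of them contain the nonempty closed subscheme $\Spec B/\fz$.

We first place the curves $C_i$ with $i\in S$ on a regular surface $g=0$. The element $g$ will be our reply to $f$.

\begin{lem}\label{lem:glue}
For every finite nonempty set $S$ of indices, there is an element $c\in sR$ such that the following hold with $g:=a_S-zc$.
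\begin{enumerate}
\item If $|S|\ge2$, then $c$ maps to $\gamma$ in $B/\fz$.
\item If $\fm$ is a point of two of the curves $C_i$ with $i\in S$, then $c\notin\fm$.
\item If $\fm$ is a point of some $C_i$ with $i\in S$, then $g\notin\fm^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We only consider the curves with indices in $S$. Conditions (1) and (2) concern the finitely many points that lie on at least two curves, and they are compatible because $\gamma$ is a unit. At such a point, $a_S\in\fm^2$, and so (3) follows from (2).

Suppose that $\fm$ lies on exactly one curve. If this curve is regular at $\fm$, then $a_S\notin\fm^2+(z)$, and (3) holds for every $c$. Otherwise, since $z\notin\fm^2$, condition (3) excludes at most one residue class of $c$ modulo $\fm$. So we have conditions at finitely many maximal ideals, none of which contains $s$. The Chinese Remainder Theorem provides $c$.
\end{proof}

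Fix $S$, $c$, and $g$ as in the lemma. Let $A$ be the localization of $R/(g)$ at the multiplicative set $1+zR$, and let $\fp_i:=(z,a_i)A$ for $i\in S$.

\begin{lem}\label{lem:surface}
The ring $A$ is a regular surface, and the $\fp_i$ are distinct primes of height one with $A/\fp_i=B/(a_i)$. Moreover,
\[
zA=\prod_{i\in S}\fp_i\qquad\text{and}\qquad A/z^mA=R/(f,g).
\]
\end{lem}

\begin{proof}
The element $s$ is a unit modulo $g$ since $g\in1+sR$. So \eqref{eq:local} gives $A/z^mA=R/(f,g)$ and $A/zA=B/(a_S)$. The latter ring is reduced, and its spectrum is the connected curve $\bigcup_{i\in S}C_i$.

Every maximal ideal of $A$ contains $z$. So $\Spec A$ is connected, and its closed points are the points of this curve. The local ring of $A$ at such a point is $R_\fm/(g)$, which is regular of dimension two by Lemma~\ref{lem:glue}(3). Hence $A$ is a regular surface. Finally, $zA$ is a radical invertible ideal whose minimal primes are the $\fp_i$, and so it is their product.
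\end{proof}

For a heap vector $\bn$ with support in $S$, define $\fd_\bn:=\prod_{i\in S}\fp_i^{n_i}$. We are going to identify the moves between these ideals with the moves of a leveling game.

\begin{defn}\label{def:E}
Let $E$ be the set of heap vectors $\bn$ with the following property. If $V$ is the support of $\bn$, then $B/(a_V)$ has a principal maximal ideal that contains $a_i$ for some $i$ with $n_i=1$.
\end{defn}

It is important that $E$ depends on neither $S$ nor $c$.

\begin{prop}\label{prop:moves}
Let $\bn$ and $\bn'$ be heap vectors with support in $S$.
\begin{enumerate}
\item Some maximal ideal of $A$ is an option of $\fd_\bn$ if and only if $\bn\in E$.
\item The ideal $\fd_{\bn'}$ is an option of $\fd_\bn$ if and only if $\bn'$ is a leveling of $\bn$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $V$ be the support of $\bn$, and let $\fc:=\prod_{i\in V}\fp_i$. Then $\fc$ is the radical of $\fd_\bn$, and $A/\fc=B/(a_V)$.

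Assume that $\fm=\fd_\bn+(h)$ is maximal. Then $\fm/\fc$ is principal, and $\fm$ contains $\fp_i$ for some $i\in V$. Since $\fm/\fm^2$ has dimension two, we have $\fd_\bn\not\subseteq\fm^2$. So $n_i=1$, and $\bn\in E$.

Conversely, assume that $\fm=\fc+(h)$ is maximal and contains some $\fp_i$ with $n_i=1$. Then $\fc\not\subseteq\fm^2$, and so $\fm$ contains no other $\fp_j$ with $j\in V$. Hence $\fd_\bn A_\fm=\fc A_\fm$. Since $\fm$ is the only prime containing $\fd_\bn+(h)$, it follows that $\fd_\bn+(h)=\fm$.

(2) If $S=\{i\}$, then $\fp_i=zA$ and the statement is clear. So assume $|S|\ge2$. Then $c$ and the $a_i$ with $i\in S$ are nonzero in $A$. We may also assume that $n'_i\le n_i$ for all $i$ and that $U:=\{i\mid n'_i<n_i\}$ is nonempty, since otherwise both conditions fail. Let $\fe:=\fd_{\bn'}$. Then
\[
\fe/\fd_\bn=\fe\otimes_A A/\fd_{\bn-\bn'}.
\]
So $\fe$ is an option of $\fd_\bn$ if and only if the invertible module $\fe$ is trivial on the reduced curve $C_U:=\bigcup_{i\in U}C_i$.

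For each integer $v\ge0$, consider the element
\[
\psi_v:=z^v\prod_{l\in S}a_l^{\,n'_l-v}
\]
of the fraction field of $A$. The relation $a_S=zc$ gives
\begin{equation}\label{eq:transition}
\psi_v=c^{-v}\psi_0.
\end{equation}
We claim that if $i\in S$ and $n'_i=v$, then $\psi_v$ generates $\fe A_\fm$ at every point $\fm$ of $C_i$. We have $\fe=z^v\prod_{l\in S\setminus\{i\}}\fp_l^{\,n'_l-v}$ by Lemma~\ref{lem:surface}. So it suffices to check that $\fp_lA_\fm=a_lA_\fm$ for $l\ne i$. If $\fm$ is not on $C_l$, then both sides are the unit ideal. If $\fm$ is on $C_l$, then $c$ is a unit at $\fm$ by Lemma~\ref{lem:glue}(2), and so $z=a_S/c\in a_lA_\fm$. This proves the claim.

If $\bn'$ is a leveling of $\bn$, then it has a constant value $v$ on $U$. By the claim, $\psi_v$ trivializes $\fe$ on a neighborhood of $C_U$. Hence $\fe$ is an option of $\fd_\bn$.

Conversely, assume that $\fe=\fd_\bn+(h)$. By Nakayama's Lemma, $h$ generates $\fe A_\fm$ at every point $\fm$ of $C_U$. So for $i\in U$, the quotient $h/\psi_{n'_i}$ is a unit of $A_\fm$ at every point $\fm$ of $C_i$. It therefore restricts to a unit $\varepsilon_i$ of $B/(a_i)$. For $i,j\in U$, we restrict further to the common subscheme $\Spec B/\fz$. Equation~\eqref{eq:transition} and Lemma~\ref{lem:glue}(1) give
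\[
\varepsilon_i\varepsilon_j^{-1}=\gamma^{\,n'_i-n'_j}\quad\text{in }B/\fz.
\]
Since $|n'_i-n'_j|\le m$, Proposition~\ref{prop:family} forces $n'_i=n'_j$. Thus $\bn'$ is a leveling of $\bn$.
\end{proof}

\begin{prop}\label{prop:hypersurface}
The ring $R/(f)$ is an N-position.
\end{prop}

\begin{proof}
If $m=1$, then $R/(f)$ has a reduced component of dimension two, and Proposition~\ref{prop:two} applies. So assume $m\ge2$. Then $E$ contains no vector of the form $m_S$. By Proposition~\ref{prop:level}, there is a set $S$ such that $m_S$ is a P-position of $\lev(m,E)$. Construct $g$ and $A$ for this set $S$.

The proper invertible ideals of $A$ containing $\fd_\bn$ are the $\fd_{\bn'}$ with $0\ne\bn'\le\bn$. So Propositions~\ref{prop:reduction} and \ref{prop:moves} show that $\fd_\bn$ is an N-position if and only if $\bn\in E$ or $\fd_{\bn'}$ is a P-position for some leveling $\bn'$ of $\bn$. By induction on $\sum_in_i$, the ideal $\fd_\bn$ in $\idl(A)$ has the same outcome as $\bn$ in $\lev(m,E)$.

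In particular, $\fd_{m_S}=z^mA$ is a P-position. So $R/(f,g)$ is a P-position by Lemma~\ref{lem:surface}. It is an option of $R/(f)$ because the image $a_S$ of $g$ in $B$ is nonzero.
\end{proof}

\begin{example}
Suppose the first player opens with $f=z^3$ in $\C[x,y,z]$. The conclusion of Proposition~\ref{prop:family} holds with
\[
s=1,\qquad a_j=y-j(x^2-x),\qquad\fz=(y,x^2-x),\qquad\gamma=1+x.
\]
Indeed, the $C_j$ are parabolas meeting exactly at $(0,0)$ and $(1,0)$. Their units are constant, while $\gamma$ takes the values $1$ and $2$ at the two points. We can use $c=1+x$ for every $S$.

A generator of a maximal ideal on a union of at least two of these parabolas would have degree one in $x$ on one parabola and would be constant on another. Comparing its values at the two common points shows that this is impossible. So $E$ is the set in Example~\ref{ex:level}, where $(3,3,3,3)$ is a P-position. Hence
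\[
g=\prod_{j=1}^{4}\bigl(y-j(x^2-x)\bigr)-z(1+x)
\]
is a winning reply. The same formula with any other positive number of factors gives a losing reply.
\end{example}

\section{Threefolds and fourfolds}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{thm:three}
Let $R$ be a three-dimensional domain that is finitely generated over a field or over $\Z$. If $R$ is regular in codimension one, in particular if $R$ is normal, then $\idl(R)=*0$.
\end{thm}

\begin{proof}
Let $f$ be a nonzero nonunit of $R$. A minimal prime $\fp$ over $(f)$ has height one, and so $R_\fp$ is a discrete valuation ring. Hence $R/(f)$ is an N-position by Proposition~\ref{prop:hypersurface}. Thus no option of $R$ is a P-position.
\end{proof}

\begin{cor}\label{cor:four}
A ring of finite type with a reduced component of dimension four is an N-position.
\end{cor}

\begin{proof}
Take $B$ and $s$ from Lemma~\ref{lem:localize}. Proposition~\ref{prop:primes} with $d=3$ gives an option $B/(q_\lambda)$ that is a three-dimensional domain and is regular in codimension one. This option is a P-position by Theorem~\ref{thm:three}.
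\end{proof}

The cases of dimension at most one in the next result are known \cite{Brandenburg} and are included for completeness.

\begin{cor}\label{cor:classification}
If $R$ is a normal domain of finite type with $\dim R\le4$, then $R$ is
\[
\begin{cases}
\text{a P-position}, & \dim R\in\{0,3\}\\
\text{a P-position}, & \dim R=1\text{ and no maximal ideal is principal}\\
\text{an N-position}, & \text{else.}
\end{cases}
\]
\end{cor}

\begin{proof}
In dimension zero, $R$ is a field. In dimension one, the options of $R$ are Artinian Gorenstein rings. So by Lemma~\ref{lem:gorenstein}, $R$ is an N-position exactly when one of its options is a field. The remaining cases are Proposition~\ref{prop:two}, Theorem~\ref{thm:three}, and Corollary~\ref{cor:four}.
\end{proof}

\begin{cor}\label{cor:poly}
For every field $K$, the second player wins on $K[x,y,z]$ and the first player wins on $K[x,y,z,w]$. The second player wins on $\Z[x,y]$ and the first player wins on $\Z[x,y,z]$.
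\end{cor}

In the two first-player wins, selecting a variable is a winning move. Table~\ref{table:poly} collects the outcomes for polynomial rings.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$ & $0$ & $1$ & $2$ & $3$ & $4$ & $\ge5$\\
\hline
$K[x_1,\ldots,x_n]$ & P & N & N & \textbf{P} & \textbf{N} & ?\\
\hline
$\Z[x_1,\ldots,x_n]$ & N & N & \textbf{P} & \textbf{N} & ? & ?\\
\hline
\end{tabular}
\medskip
\caption{Outcomes for polynomial rings. The bold entries come from Corollary~\ref{cor:poly}.}\label{table:poly}
\end{table}

\section{Further questions}\label{sec:questions}

The following problems are left open.

\begin{enumerate}
\item Who wins on $K[x_1,\ldots,x_5]$? By Corollary~\ref{cor:four}, every irreducible factor of a winning opening move would have to be repeated. Do the outcomes continue to alternate from two variables on?
\item Is every two-dimensional ring of finite type an N-position? A positive answer would remove the regularity assumption from Theorem~\ref{thm:three}. It would also give a negative answer, for rings of finite type, to Karl's question about P-positions in every dimension. Our method needs a component whose generic local ring has a principal maximal ideal.
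\item Is there an analogue of Proposition~\ref{prop:reduction} for curves on regular threefolds?
\item What are the nim-numbers of $\idl(K[x,y])$ and $\idl(K[x,y,z,w])$? Our reduction only keeps track of outcomes.
\item What is the smallest degree of a winning reply to $z^m$ in $\C[x,y,z]$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AH}
M.~Anderson and F.~Harary, \emph{Achievement and avoidance games for generating abelian groups}, Internat. J. Game Theory \textbf{16} (1987), no.~4, 321--325.

\bibitem{BESavoid}
B.~J. Benesh, D.~C. Ernst, and N.~Sieben, \emph{Impartial avoidance games for generating finite groups}, North-West. Eur. J. Math. \textbf{2} (2016); arXiv:1506.07105.

\bibitem{BESspectrum}
B.~J. Benesh, D.~C. Ernst, and N.~Sieben, \emph{The spectrum of nim-values for achievement games for generating finite groups}, arXiv:2004.08980.

\bibitem{WW}
E.~R. Berlekamp, J.~H. Conway, and R.~K. Guy, \emph{Winning ways for your mathematical plays}, Academic Press, London, 1982.

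\bibitem{Brandenburg}
M.~Brandenburg, \emph{Algebraic games---playing with groups and rings}, Internat. J. Game Theory \textbf{47} (2018), 417--450. Numbering as in arXiv:1205.2884.

\bibitem{ES}
D.~C. Ernst and N.~Sieben, \emph{Impartial achievement and avoidance games for generating finite groups}, Internat. J. Game Theory \textbf{47} (2018), 509--542; arXiv:1407.0784.

\bibitem{FJ}
M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, third ed., Springer-Verlag, Berlin, 2008.

\bibitem{Gale}
D.~Gale, \emph{A curious Nim-type game}, Amer. Math. Monthly \textbf{81} (1974), 876--879.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, parts 2 and 3, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{24} (1965) and \textbf{28} (1966).

\bibitem{Higman}
G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

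\bibitem{Karl}
L.~Karl, \emph{A complete classification of Ideal Chomp games on low-rank algebras}, 2025, arXiv:2511.01673.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, Cambridge, 1986.

\bibitem{Ramsey}
F.~P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{Sawin}
W.~Sawin, \emph{A game on Noetherian rings}, MathOverflow question 93276, 2012.

\bibitem{Siegel}
A.~N. Siegel, \emph{Combinatorial game theory}, Graduate Studies in Mathematics, vol.~146, American Mathematical Society, Providence, RI, 2013.

\end{thebibliography}

\end{document}
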